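\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Exact Limits on Quantum Imaging of Electronic Hot Spots at Fixed Probe Heating}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Thermoreflectance imaging locates hot spots in circuits, and squeezed light has been used to improve it without further heating the sample. We determine the best sensitivity that any adaptive quantum protocol can reach at a given peak probe heating. For every geometry and every time-dependent signal, an explicit recursion gives both the optimum and an illumination that attains it. For wide-field images, the minimum acquisition time is independent of the number of pixels and scales as the square of the readout noise power, so the gain from squeezing is squared. We also bound the signal-to-noise ratio of any hot spot by its entropy production, with the optimal constant, and solve the problem of a buried heat source in closed form. A $256\times256$ image of Al with 42~mK resolution and 20~mK of heating was projected to take 10 minutes with scanned squeezed light. In an ideal model of that sample, the optimal time lies between 0.4 and 1.8~ms. All results are analytical.
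\end{abstract}

\maketitle

Temperature maps of working circuits show where power is lost and where a device is likely to fail. Thermoreflectance provides such maps without contact by recording small changes in reflectivity \cite{farzaneh}. Its sensitivity can be raised with resonant transducers \cite{reihani}, and wide-field illumination has made photothermal imaging much faster \cite{bai}. A brighter probe always lowers the relative shot noise, but it also warms the object being measured. The resource that limits the measurement is then the temperature rise the sample can tolerate.

Quantum light extracts more information from each photon \cite{casacio}. An \emph{et al.} \cite{an} scanned twin beams with 4~dB of squeezing over microwires and resolved 42~mK in 50~ms, with an estimated probe heating below 20~mK. They projected 10 minutes for a $256\times256$ image. Twin beams have since been used in photothermal measurements \cite{fu,hashimoto}, with a 2.5-fold gain in throughput \cite{fu}. The limits per incident or absorbed photon are known for single modes \cite{mitchison,nair,birchall,gorecki}, and critically coupled laser light can reach them \cite{belsley,gorecki}. The most general bound that we know, due to Nadarloo and Gholami Ahangaran \cite{nadarloo}, holds in any fixed passive structure and weights each photon by where it is absorbed. All of these limits take the photon budget as given. Under a temperature constraint it is not given, because heat left at one place and time reduces what can be left at every other. Particular illumination schemes have been compared or shaped for their heating \cite{benachir,shafirin}, but to our knowledge the optimum over all optical protocols and all illuminations has not been found.

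In this article, we find that optimum and show how to attain it. We first extend the per-photon limit to adaptive measurements in which absorbed photons act back on the reflectivity. We then solve the thermal problem exactly and apply the solution to wide-field images, transient hot spots and buried sources. The work is theoretical, and the quoted performance figures are evaluations of our formulas.

We divide the sample into finitely many cells with heat capacities $C_i>0$, collected in a diagonal matrix $C$. Conductances $G_{ij}=G_{ji}\ge0$ join the cells to each other and to a heat sink at temperature $T_0$. A temperature rise $u$ relaxes according to $C\dot u=-\Lambda u$, where $(\Lambda u)_i=\sum_jG_{ij}(u_i-u_j)$ and $u=0$ at the sink. The probe arrives at arbitrary fixed times $t_1<\dots<t_N$, and continuous illumination is the limit of dense times. The propagator $P_n=\exp[-(t_n-t_{n-1})C^{-1}\Lambda]$ has nonnegative entries and row sums at most one, and $CP_n$ is symmetric. If cell $i$ absorbs a mean energy $q_{n,i}\ge0$ at $t_n$, the mean probe heating just after that time is
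\begin{equation}\label{heat}
u_n=P_nu_{n-1}+C^{-1}q_n,\qquad u_0=0 .
\end{equation}
We require $u_{n,i}\le\Theta$ for all $n$ and $i$. The properties of $P_n$ then keep the heating below $\Theta$ between pulses as well.

The cells that light can reach are called pixels. Each is an opaque mirror with complex amplitude reflectivity $r(T)$, where $|r|<1$. Without the probe, the temperature of cell $i$ at $t_n$ is $T_0+\theta f_{n,i}$, where the pattern $f$ is known and $\theta$ is to be estimated. A protocol is any finite sequence of reflections from pixels, possibly many at each $t_n$, with finite mean photon numbers. Between reflections we allow any $\theta$-independent quantum operation, including entangling with ancillas, measurement and feedback. A locally unbiased estimate has variance at least $1/F$, where $F$ is the Fisher information of the results. The starting point is the inequality
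\begin{equation}\label{info}
F\le\sum_{n,i}g_if_{n,i}^2\,q_{n,i},\qquad
g=\frac{4|\partial_Tr|^2}{\hbar\omega\,(1-|r|^2)^2},
\end{equation}
where $\omega$ is the optical frequency. We treat $g_i$ as constant over the small temperature range involved and set $g_i=0$ for hidden cells. Without self-heating, Eq.~(\ref{info}) is of the known type \cite{birchall,gorecki,nadarloo}. We derive it by the purification method of Refs.~\cite{escher,demkowicz}, keeping the feedback of the absorbed photons.

Measurements and feedback can be written as $\theta$-independent isometries on the light and ancillas. The $m$th reflection is an isometry $U_m$ given by $a^\dagger\to ra^\dagger+\sigma b^\dagger$, where $|\sigma|^2=1-|r|^2$ and $b$ is a fresh vacuum mode of the absorber. Each quantum in $b$ deposits $\hbar\omega$ in the pixel. Hence $r$ depends on $\theta$ and on the occupation numbers of the earlier absorber modes, and $U_m$ is controlled by those numbers. The absorber modes can be traced out in the number basis, so the phase of $\sigma$ has no effect on the light, however it depends on $\theta$ and on the earlier numbers.

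With a prime denoting $\partial_\theta$, we choose this phase so that $r^*r'+\sigma^*\sigma'=0$ at the true $\theta$. The real part vanishes by normalization, and the phase fixes the imaginary part. The mode $r'a^\dagger+\sigma'b^\dagger$ is then orthogonal to $ra^\dagger+\sigma b^\dagger$ and has squared norm $|r'|^2/(1-|r|^2)$. Differentiating a number state moves one of its photons into this orthogonal mode, so
\begin{equation}\label{orth}
U_m^\dagger U_m'=0,\qquad
U_m'^\dagger U_m'=\frac{|r'|^2}{1-|r|^2}\,a^\dagger a .
\end{equation}
The derivative $|\psi'\rangle$ of the final pure state is a sum of terms, each with one $U_m$ differentiated. In the overlap of two different terms, the isometries after the later reflection cancel and leave a factor $U_m^\dagger U_m'=0$. Therefore $F\le4\langle\psi'|\psi'\rangle=4\sum_m\langle U_m'^\dagger U_m'\rangle$. Since $r'=f\,\partial_Tr$, and a reflection deposits the mean energy $\hbar\omega\langle(1-|r|^2)a^\dagger a\rangle$, this is Eq.~(\ref{info}). Optothermal feedback thus cannot raise the limit.

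Equality can be reached for any prescribed $q$ by critical coupling \cite{belsley,nadarloo}. A lossless partial mirror close to the pixel replaces $r$ by $\tilde r=(r-r_0)/(1-r_0^*r)$, up to a phase. This map leaves $g$ unchanged, so the bound also covers such mirrors. Setting $r_0$ to the operating value of $r$ gives $\tilde r=0$ and $4|\tilde r'|^2=\hbar\omega gf^2$. Send one photon to the pixel with amplitude $\sqrt x$ and into a reference arm with amplitude $\sqrt{1-x}$, where $0<x<1$, and recombine the arms with the phase that makes $\tilde r'$ real. The two click probabilities are $|\sqrt{1-x}\pm\sqrt x\,\tilde r|^2/2$. They give $F=4x|\tilde r'|^2$ for a mean absorbed energy $x\hbar\omega$, which saturates Eq.~(\ref{info}). A missing click reveals each absorption, so the self-heating is known and the mirror can be retuned. The information from successive photons then adds.

For bright beams we replace the self-heating by its mean, and say that a readout has efficiency $\Phi$ if it collects that fraction of the bound. A critically coupled laser with ideal homodyne detection gives $4|\tilde r'|^2$ per photon and has $\Phi=1$. Squeezing achieves the same without a mirror. Suppose that only $R=|r|^2$ changes, with $\partial_TR=C_{TR}R$, so that $\hbar\omega g=RC_{TR}^2/(1-R)^2$. Reflect once a beam of $\bar N$ photons with Fano factor $\beta$, and detect it with efficiency $\eta$. The count has mean $\eta R\bar N$ and variance $\eta R\bar N[1-\eta R(1-\beta)]$, so
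\begin{equation}\label{phi}
\Phi=\frac{\eta(1-R)}{1-\eta R(1-\beta)} .
\end{equation}
For $\eta=1$, this rises from $1-R$ for a laser to 1 for perfect intensity squeezing. The laser value cannot be improved by another detector, since it equals the quantum Fisher information of the reflected coherent state.

We can now state the main result. Let $w_{n,i}=g_if_{n,i}^2$. Starting from $V_N=\mu_N=w_N$, define backward in time
\begin{equation}\label{rec}
V_n=\max(w_n,\,P_{n+1}V_{n+1}),\quad \mu_n=V_n-P_{n+1}V_{n+1},
\end{equation}
with the maximum taken cell by cell. The largest Fisher information of any protocol with probe heating at most $\Theta$ is exactly
\begin{equation}\label{main}
F_{\max}=\Theta\sum_{n,i}C_i\,\mu_{n,i}.
\end{equation}
It is attained by heating the pixels with $\mu_{n,i}>0$ up to $\Theta$ at each $t_n$ and leaving all other pixels dark.

The recursion is Snell's envelope from optimal stopping \cite{snell}, and it supplies a dual certificate. Using $w_n\le V_n$, Eq.~(\ref{heat}), the symmetry of $CP_n$ and $\mu_n\ge0$, we obtain
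\begin{align}\label{dual}
\sum_nw_n\cdot q_n&\le\sum_nV_n\cdot C(u_n-P_nu_{n-1})\nonumber\\
&=\sum_n\mu_n\cdot Cu_n\le\Theta\sum_{n,i}C_i\mu_{n,i}.
\end{align}
For the converse, take $q_{n,i}=C_i[\Theta-(P_nu_{n-1})_i]$ where $\mu_{n,i}>0$, and $q_{n,i}=0$ elsewhere. By induction $P_nu_{n-1}\le\Theta$, so $q_n\ge0$ and $u_n\le\Theta$. Where $\mu_{n,i}>0$ we have $V_{n,i}=w_{n,i}>0$, so the cell is a pixel, and $u_{n,i}=\Theta$. Both inequalities in Eq.~(\ref{dual}) are then equalities. Since Eq.~(\ref{info}) is attained for this $q$, Eq.~(\ref{main}) follows. The rule has a simple meaning: a pixel is lit when the information available there now exceeds the information that its heat would cost later.

The same solution describes a static image, in which every pixel has its own unknown temperature. Applying Eq.~(\ref{info}) to one pixel at a time gives $\delta T_i^{-2}\le g_i\sum_nq_{n,i}$. The readout above has a diagonal Fisher matrix and attains all of these bounds together. The attainable vectors $(\delta T_i^{-2})$ therefore form a convex polytope, closed under decreasing their entries. By convex separation, a noise map is attainable if and only if $\sum_i\lambda_i\delta T_i^{-2}$ is at most Eq.~(\ref{main}), evaluated with $w_{n,i}=\lambda_ig_i$, for every choice of weights $\lambda_i\ge0$. For equally spaced pulses, induction gives $V_n\ge V_{n+1}$ and hence $\mu_n\le\mu_{n+1}$. The optimal exposure for any weighting thus turns each pixel on at most once and keeps it at $\Theta$ until the end. A raster scan does the opposite.

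Having solved the general problem, we pass to the continuum and consider a square field of side $L$ on a thick substrate $z>0$. The substrate has conductivity $k$, volumetric heat capacity $c$ and diffusivity $\alpha=k/c$. A thin metal film is separated from it by a thermal resistance $Z$ (in $\mathrm{m^2K/W}$), and we neglect heat storage and lateral conduction in these layers. Let $d_{\max}$ be the largest energy per area that every pixel can absorb in a time $t$. With $\ell=2\sqrt{\alpha t/\pi}$, we find
\begin{equation}\label{dose}
c\Theta(\ell-kZ)\le d_{\max}\le c\Theta\ell\,(1+2\ell/L)^2 .
\end{equation}

The upper bound is a heat-content estimate in the spirit of Ref.~\cite{spitzer}. For $0<t'<t$, set
\begin{align}
V&=v(|x|-L/2)\,v(|y|-L/2)\,v(z),\nonumber\\
v(\xi)&=\mathrm{erfc}\left[\frac{\max(\xi,0)}{\sqrt{4\alpha(t-t')}}\right].
\end{align}
Each factor solves the backward heat equation except at concave kinks. The measure $\mu=-c\,\partial_{t'}V-k\nabla^2V$, including the surface term $-k\,\partial_zV$ at $z=0$, is therefore nonnegative. Its total mass is $c\int V|_{t'=0}\,d^3x=c\ell(L+2\ell)^2$. Since $V=1$ on the field, integration by parts as in Eq.~(\ref{dual}) bounds the energy absorbed there by $\int u\,d\mu\le\Theta c\ell(L+2\ell)^2$. Division by $L^2$ gives the claim.

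For the lower bound, apply the absorbed flux
\begin{equation}\label{flux}
q(t')=\Theta\sqrt{\frac{kc}{\pi(t'+t_0)}},\qquad t_0=\frac{\pi kcZ^2}{4},
\end{equation}
to the whole plane, and put $\zeta=\sqrt{t_0/(t'+t_0)}$. Convolution with the surface response $(\pi kct')^{-1/2}$ \cite{carslaw} gives a substrate temperature $\Theta[1-(2/\pi)\arcsin\zeta]$. The resistance adds $Zq=(2/\pi)\Theta\zeta$, so the film never exceeds $\Theta$. Confining the flux to the square only lowers the temperature. The time integral of Eq.~(\ref{flux}) is at least $c\Theta(\ell-kZ)$, which completes the proof of Eq.~(\ref{dose}).

A lock-in image records the difference between hot and cold frames. If a pixel of area $A$ absorbs $d_h$ and $d_c$ per area in the two, the variance of the difference is $(d_h^{-1}+d_c^{-1})/(\Phi gA)$. It is smallest for an equal split, which a suitable phase of the modulation provides. A resolution $\delta T$ thus requires the dose $d=4/(\Phi gA\,\delta T^2)$. For $kZ\ll\ell\ll L$, the two sides of Eq.~(\ref{dose}) coincide, and the minimum acquisition time is
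\begin{equation}\label{time}
t_{\min}=\frac{4\pi}{kc\,\left(\Phi gA\,\Theta\,\delta T^2\right)^2}.
\end{equation}
This time does not depend on the number of pixels, and the resolution improves only as $t^{-1/4}$. At fixed probe power the time would scale as $\Phi^{-1}$, but here it scales as $\Phi^{-2}$, because a shorter exposure also tolerates a brighter probe. Every decibel of noise reduction therefore saves two decibels of time. For a single reflection, the largest speed-up of quantum light over a laser is $(1-R)^{-2}$. At $R=0.87$ this is 59, compared with 7.7 at fixed power. A critically coupled laser obtains the same speed-up, so squeezing is valuable where such coupling is impractical.

We next evaluate these limits for the task of Ref.~\cite{an}, with $\delta T=42$~mK, $\Theta=20$~mK and $256\times256$ pixels. We take the $5~\mu$m scan step as the pixel size, so $L=1.28$~mm, and assume that Al covers the field. For Al at 795~nm we use $R=0.87$ and $C_{TR}=1.8\times10^{-4}~\mathrm{K^{-1}}$ and ignore any phase response, which gives $g=6.7\times10^{12}~\mathrm{J^{-1}K^{-2}}$. We assume a Si substrate with $k=148~\mathrm{W/(m\,K)}$ and $c=1.66\times10^6~\mathrm{J/(m^3K)}$, under 300~nm of oxide with $Z=2.1\times10^{-7}~\mathrm{m^2K/W}$. At $\Phi=1$ the required dose is $d=13.6~\mathrm{J/m^2}$, so $d/(c\Theta)=0.41$~mm and $kZ=0.03$~mm. By Eq.~(\ref{dose}), $\ell\ge0.22$~mm is necessary and $\ell=0.45$~mm is sufficient. Hence
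\begin{equation}
0.4~\mathrm{ms}<t_{\min}<1.8~\mathrm{ms},
\end{equation}
more than five orders of magnitude below the projected 10 minutes.

Most of this gain needs only parallel illumination with a readout limited by optical noise. For equal twin beams with difference noise at $0.4$ of shot noise and a probe throughput $\eta R=0.75$, as in Ref.~\cite{an}, the count variance is $0.8\,\eta R\bar N$. This gives $\Phi=\eta(1-R)/0.8\approx0.14$. A constant flux $q$ heats the square by at most $q[Z+2\ln(1+\sqrt2)L/(\pi k)]$, the steady value at its center. Such a readout would therefore finish in about 25~ms if its squeezing held in every pixel. The remaining gain comes from the optimal readout and from Eq.~(\ref{flux}). These figures omit technical noise and use the full 20~mK, which in Ref.~\cite{an} is an upper estimate.

We can further ask which hot spots are detectable at all. Let Joule powers $p_i(t)\ge0$ produce the signal, so that $C\dot f=-\Lambda f+p$ with $f=0$ initially. The parameter $\theta$ multiplies the Joule power, and $F$ is the squared signal-to-noise ratio of the hot spot. Define $W=\int f\cdot p\,dt$. Once the sample has relaxed, $W=\int f\cdot\Lambda f\,dt$, which to leading order is $T_0^2$ times the entropy produced by conduction. With $g$ the largest $g_i$, every protocol on every sample obeys
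\begin{equation}\label{entropy}
F\le8\,g\,\Theta\,W,
\end{equation}
and the constant 8 cannot be reduced.

To prove the inequality, let $y_i=\Theta+u_i$ and $\varphi_i=f_i/y_i$, and consider $\Psi=\sum_iC_if_i^2/y_i$. Between probe pulses, direct differentiation gives
\begin{equation}
\dot\Psi=2\varphi\cdot p-\sum_{\langle ij\rangle}G_{ij}(\varphi_i-\varphi_j)^2(y_i+y_j)\le\frac{2f\cdot p}{\Theta},
\end{equation}
where the sum runs over links, including those to the sink. A pulse raises $y_i$ from $y_i^-$ to $y_i^+=y_i^-+q_{n,i}/C_i\le2\Theta$. It lowers $\Psi$ by
\begin{equation}
\sum_i\frac{f_{n,i}^2q_{n,i}}{y_i^-y_i^+}\ge\frac{1}{4\Theta^2}\sum_if_{n,i}^2q_{n,i}.
\end{equation}
Since $\Psi$ starts at zero and is never negative, $\sum_{n,i}f_{n,i}^2q_{n,i}\le8\Theta W$. Equation~(\ref{info}) now gives Eq.~(\ref{entropy}).

To see that the constant is optimal, we adapt the type of example that saturates Doob's maximal inequality for martingales. Take a chain of pixels $j=0,\dots,M$ with equal $g$ and a negligible link to the sink. In convenient units, let $C_0=1$ and $C_j=\epsilon(1+\epsilon)^{j-1}$, so that pixels $0,\dots,j$ have total capacity $(1+\epsilon)^j$. Join $j-1$ to $j$ by the conductance $\xi^j$ and let $\xi\to0$. At time $\xi^{-j-1/2}$, pixels $0,\dots,j$ have then equilibrated with each other and the rest are still isolated. Put $a_j=[(1+\epsilon/2)/(1+\epsilon)]^j$, and let one short Joule pulse set $f_0=1$ and $f_j=a_{j-1}/2$ for $j\ge1$. By induction, the common signal of pixels $0,\dots,j$ at that time is $a_j$. At each such time, probe these pixels up to $\Theta$, which deposits the energy $\Theta C_j$. Writing $S=\sum_{j=1}^MC_ja_{j-1}^2$, we have
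\begin{equation}
F=g\Theta\,(1+a_1^2S),\qquad W=\tfrac12+\tfrac18S .
\end{equation}
Because $(1+\epsilon/2)^2\ge1+\epsilon$, we have $S\ge\epsilon M$. Letting $M\to\infty$ and then $\epsilon\to0$ gives $F/(g\Theta W)\to8$.

For a steady hot spot under steady or periodic probing, the optimal constant is 1. The time-averaged heating and absorbed power satisfy $\Lambda\bar u=\bar q$, with $0<\bar u\le\Theta$ on a connected sample. The discrete Picone inequality $(\bar u_i-\bar u_j)(f_i^2/\bar u_i-f_j^2/\bar u_j)\le(f_i-f_j)^2$ gives
\begin{equation}
\sum_if_i^2\bar q_i\le\Theta\sum_i\frac{f_i^2}{\bar u_i}(\Lambda\bar u)_i\le\Theta\,f\cdot\Lambda f=\Theta\,f\cdot p .
\end{equation}
Equality holds when the Joule heat is released in a single pixel and the probe holds that pixel at $\Theta$, since $\bar u$ is then proportional to $f$.

A buried defect illustrates the optimal illumination. A steady point source of power $\mathcal P$ at a known depth $h$ raises the surface of a half-space by $\mathcal P\sqrt w/(2\pi k)$, where $w=1/(\rho^2+h^2)$ and $\rho$ is the radial distance. For steady probing over a time $t$, with $Z=0$ and a known baseline, the smallest error in $\mathcal P$ is exactly
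\begin{equation}\label{buried}
\delta\mathcal P=\pi\sqrt{\frac{kh}{\gamma\,g\,\Theta\,t}},\qquad
\gamma=\max_{s>0}\frac{s}{\cosh s}\approx0.6627 .
\end{equation}
The optimal beam holds a disk of radius $a\approx1.509\,h$ at $\Theta$ and is dark outside it. For the values above, with $h=10~\mu$m and $t=50$~ms, this gives $\delta\mathcal P\approx1.8~\mu$W.

The derivation borrows the flat-punch superposition of contact mechanics \cite{sneddon,barber}. The flux $\chi_b=2k/(\pi\sqrt{b^2-\rho^2})$ on a disk of radius $b$ has total power $4kb$. It produces the surface temperature $\psi_b=1$ on the disk and $\psi_b=(2/\pi)\arcsin(b/\rho)$ outside \cite{carslaw}. By reciprocity, any admissible flux $q$, symmetric or not, obeys $\int\psi_bq=\int u\chi_b\le4kb\Theta$. With $b=h\sinh s$, define
\begin{equation}
J(b)=\int_0^b\frac{w\,\rho\,d\rho}{\sqrt{b^2-\rho^2}}=\frac{s}{h\cosh s}.
\end{equation}
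Its derivative $J_b=(1-s\tanh s)/(h\cosh s)^2$ decreases to zero at $b=a$, where $s\tanh s=1$, and is negative beyond. Abel inversion, followed by dropping the part $b>a$ and integrating by parts, gives
\begin{equation}
w(\rho)=\frac2\pi\int_0^\rho\frac{J_b\,db}{\sqrt{\rho^2-b^2}}\le\int_0^a(-J_{bb})\,\psi_b(\rho)\,db .
\end{equation}
As $-J_{bb}\ge0$ on this interval, $\int wq\le4k\Theta\int_0^a(-J_{bb})\,b\,db=4k\Theta J(a)$. The flux $q=\Theta\chi_a$ gives equality. Inserting $J(a)=\gamma/h$ into $F=gt\int wq/(2\pi k)^2$ proves Eq.~(\ref{buried}).

These results extend beyond bare metal films. For a fixed passive structure with isotropic permittivity $\varepsilon$, Ref.~\cite{nadarloo} bounds the quantum Fisher information by $\int|\partial_\theta\varepsilon|^2(\mathrm{Im}\,\varepsilon)^{-2}\,d\bar N_{\rm abs}$, where $d\bar N_{\rm abs}$ counts the photons absorbed at each point. Equations~(\ref{main}) and (\ref{entropy}) are therefore upper bounds for such structures too, with $g=|\partial_T\varepsilon|^2/[\hbar\omega(\mathrm{Im}\,\varepsilon)^2]$ in every absorbing cell. They should matter most for Nb and other circuits at low temperature, where the heat capacity and the tolerable heating are both small. Our derivation assumes linear, diffusive heat flow and no intrinsic temperature noise, so ballistic and hydrodynamic transport remain to be treated.

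In conclusion, we have found the exact sensitivity of quantum thermoreflectance imaging at fixed peak probe heating, together with an illumination and a readout that attain it. For wide fields the optimal acquisition time is independent of the pixel count, and the benefit of squeezing is squared. The detectability of any hot spot is bounded sharply by the entropy it produces. In our model of an Al circuit, an image that was projected to take minutes can be acquired in under 2~ms at the same resolution and heating, and no quantum protocol can shorten this by more than a factor of five.

\end{document}
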